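# A short proof of the long-run approximation for conditioned random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Broniatowski and Caron on the density of the first $k$ of $n$ independent variables, conditioned on their sum or on the sum of a function of them. The conditional density and its recursive approximation are both compared, in Hellinger distance, with a walk that is tilted at each step towards the remaining average. The proof needs one local limit estimate and Chebyshev's inequality. Under the original hypotheses it gives a relative error of order $(n-k)^{-1/2}$ in probability, which improves the original rate, and the same rate in total variation. Conditioning on a thick set follows by convexity.

## 1. Context and scope

This paper concerns long initial segments of a random walk whose end value is prescribed. Let $\mathbf X_1,\dots,\mathbf X_n$ be independent copies of a real random variable $\mathbf X$ with density $p_{\mathbf X}$. Let $u$ be a real measurable function, and put $\mathbf U_{1,n}:=u(\mathbf X_1)+\dots+u(\mathbf X_n)$. We study the density $p_{na}$ of $\mathbf X_1^k:=(\mathbf X_1,\dots,\mathbf X_k)$ given $\mathbf U_{1,n}=na$. The sequence $a=a_n$ converges, and the only restriction on $k=k_n\ge1$ is

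$$\lim_{n\to\infty}(n-k)=\infty. \tag{K}$$

For $k=o(n)$, a product of identical tilted densities approximates $p_{na}$. This is the Gibbs conditional principle, in the form given by Diaconis and Freedman [7] and Dembo and Zeitouni [6]; see Asmussen and Glynn [1] for correction terms. On longer runs the tilt has to follow the path. Dupuis and Wang [8] and Blanchet, Leder and Glynn [2] use such adaptive tilts for importance sampling.

Building on Broniatowski and Ritov [4], Broniatowski and Caron [3] define a density $g_{na}$ recursively and prove that

$$p_{na}(Y_1^k)=g_{na}(Y_1^k)\bigl(1+o_P(\varepsilon_n(\log n)^2)\bigr) \tag{1}$$

whenever $\varepsilon_n\sqrt{n-k}\to\infty$ and $\varepsilon_n(\log n)^2\to0$. The run $Y_1^k$ may be drawn from either density, and the total variation distance tends to zero. These are Theorems 2 and 7 of [3] for $u(x)=x$, and Theorems 8 and 9 for general $u$. Caron [5] extends the result to several dimensions, and Rabenoro [12] to summands that are not identically distributed.

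The proof in [3] evaluates a product of $k$ ratios along a random path. The $i$th conditional density differs from a tilted one by terms of order $1/(n-i)$. The sum of these orders need not be small, so the terms are computed and cancelled. This takes a fifth-order Edgeworth expansion, conditional moment estimates, a bound on the largest summand, a law of large numbers for exchangeable arrays, and an expansion of each normalizing constant.

None of these is used here. In Hellinger distance the errors of successive steps add *in squares*, and $\sum_{i<k}(n-i)^{-2}\le 1/(n-k)$. It is therefore enough to know their order of magnitude. The distance is also symmetric, so a single bound covers both sampling laws and the total variation.

The tools are classical. Multiplying Hellinger affinities goes back to Kakutani [11], and the version for dependent steps underlies the Hellinger process of Kabanov, Liptser and Shiryaev [10]. The Appendix adapts the Fourier proof of the local limit theorem in Feller [9, Chapters XV and XVI]. A maximal inequality for the remaining average already appears in [3], under the conditional law. We apply one under the adaptively tilted law, where it is immediate. The contribution of this paper is to combine these tools into a proof of (1); no result of [3] is assumed.

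Section 2 proves the approximation for general $u$. Section 3, which is not needed for (1), treats conditioning on large sets. The Appendix proves the local limit estimate.

## 2. Random walks conditioned on an additive statistic

### 2.1. Notation and hypotheses

The hypotheses on $\mathbf U:=u(\mathbf X)$ are those of [3]:

- $\phi(t):=Ee^{t\mathbf U}$ is finite in a neighborhood of $0$;
- $\mathbf U$ has a density, and its characteristic function lies in $L^\nu$ for some integer $\nu\ge1$.

Let $\Theta$ be the interior of $\{\phi<\infty\}$, and let $m$, $s^2$, $\mu_3$ be the first three derivatives of $\log\phi$ on $\Theta$. Then $m$ is an increasing diffeomorphism of $\Theta$ onto an open interval $\mathcal M$. In the asymptotic statements we assume $\lim a_n\in\mathcal M$. This is implicit in [3], which uses the tilted density at the limit point.

For $b\in\mathcal M$ and $t=m^{-1}(b)$, set

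$$\pi^b(y):=e^{tu(y)}p_{\mathbf X}(y)/\phi(t).$$

Under $\pi^b$, the variable $u$ has mean $b$ and variance $s^2(t)$. When $b$ ranges over a compact subset of $\mathcal M$, each moment of $u$ is bounded and the variance is bounded away from $0$. For $b\notin\mathcal M$ put $\pi^b:=p_{\mathbf X}$; any other measurable choice would do.

Our densities on $\mathbb R^k$ are products $\rho(y_1^k)=\prod_{i=0}^{k-1}\rho(y_{i+1}\mid y_1^i)$. Each *step* $\rho(\cdot\mid y_1^i)$ is a probability density on $\mathbb R$ that depends measurably on the past $y_1^i$. Define the *remaining average*

$$m_i:=\frac{na-u(y_1)-\dots-u(y_i)}{n-i}.$$

It satisfies

$$m_0=a,\qquad m_{i+1}-m_i=\frac{m_i-u(y_{i+1})}{n-i-1}. \tag{2}$$

For $r\ge\nu$, the sum $\mathbf U_{1,r}$ has a bounded continuous density $h_r$, and $h_{r+1}(x)=Eh_r(x-\mathbf U)$ for every $x$. Assume $n-k\ge\nu$. By Bayes's formula, the steps of $p_{na}$ are

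$$p(y\mid y_1^i)=p_{\mathbf X}(y)\,\frac{h_r\bigl(rm_i+m_i-u(y)\bigr)}{h_{r+1}\bigl((r+1)m_i\bigr)},\qquad r=n-i-1. \tag{3}$$

When the denominator vanishes, we take the step to be $p_{\mathbf X}$. The following estimate, proved in the Appendix, is all that we need to know about $h_r$.

**Lemma 1.** *Let $K\subset\mathcal M$ be compact. There are constants $C$ and $r_0\ge\nu$ such that, for $r\ge r_0$, $b\in K$ and $t=m^{-1}(b)$, we have $h_r(rb)>0$ and*

$$\left|\frac{e^{tz}h_r(rb+z)}{h_r(rb)}-1\right|\le C\,\frac{1+z^2}{r}\qquad\text{for all }z\in\mathbb R.$$

The Hellinger distance between two probability densities is $H(f,g):=\|\sqrt f-\sqrt g\|_2$. Thus $H^2(f,g)=2-2\int\sqrt{fg}\le2$.

We write $\mathfrak n(\mu,\tau,\cdot)$ for the normal density with mean $\mu$ and variance $\tau$, and $C$ for constants whose value may change. Finally, set $\Delta:=k/(n(n-k))$. Then

$$\sum_{i=0}^{k-1}\frac1{(n-i-1)^2}\le\sum_{i=0}^{k-1}\frac2{(n-i)(n-i-1)}=2\Delta\le\frac2{n-k}. \tag{4}$$

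### 2.2. Stability of adaptive tilting

Our reference density is

$$q_{na}(y_1^k):=\prod_{i=0}^{k-1}\pi^{m_i}(y_{i+1}),$$

with law $Q_{na}$.

**Proposition 2.** *Suppose $[a-\eta,a+\eta]\subset\mathcal M$ with $\eta>0$, and let $\sigma^2$ be the maximum of $s^2\circ m^{-1}$ on this interval. Let $\rho$ be a density on $\mathbb R^k$ whose steps satisfy*

$$H\bigl(\rho(\cdot\mid y_1^i),\pi^{m_i}\bigr)\le\frac{L}{n-i-1}\qquad\text{whenever }|m_i-a|\le\eta. \tag{5}$$

*Then $H(\rho,q_{na})\le2(L+\sigma/\eta)\sqrt\Delta$.*

*Proof.* Let $\tilde\rho$ be the density whose step is $\pi^{m_i}$ if $|m_i-a|\le\eta$, and $\rho(\cdot\mid y_1^i)$ otherwise. By (5), for every past,

$$\int\sqrt{\rho(y\mid y_1^i)\,\tilde\rho(y\mid y_1^i)}\,dy\ge1-x_i,\qquad x_i:=\min\Bigl(1,\frac{L^2}{2(n-i-1)^2}\Bigr).$$

Integrating out $y_k,y_{k-1},\dots,y_1$ in turn gives $\int\sqrt{\rho\tilde\rho}\ge\prod(1-x_i)\ge1-\sum x_i$. Hence $H^2(\rho,\tilde\rho)\le2L^2\Delta$, by (4).

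Let $\tau$ be the first $i\le k-1$ with $|m_i-a|>\eta$, and let $\tau=k$ if there is none. On $\{\tau=k\}$ we have $\tilde\rho=q_{na}$. So $\int\sqrt{\tilde\rho\,q_{na}}\ge Q_{na}(\tau=k)$, that is,

$$H^2(\tilde\rho,q_{na})\le2Q_{na}(\tau<k).$$

Under $Q_{na}$ and on $\{\tau>i\}$, the variable $u(y_{i+1})$ has conditional mean $m_i$ and conditional variance at most $\sigma^2$. By (2),

$$m_\tau-a=\sum_{i=0}^{k-1}\mathbf 1_{\{\tau>i\}}\frac{m_i-u(y_{i+1})}{n-i-1}$$

is a sum of martingale differences. By (4), its second moment is at most $2\sigma^2\Delta$. Chebyshev's inequality gives $Q_{na}(\tau<k)\le2\sigma^2\Delta/\eta^2$, and the triangle inequality completes the proof. ∎

### 2.3. Approximation of the density of the runs

We recall the density $g_{na}$ of [3]. Its first step is $\pi^a$. For $1\le i\le k-1$ and $m_i\in\mathcal M$, put $t_i:=m^{-1}(m_i)$, $s_i^2:=s^2(t_i)$, and

$$g(y\mid y_1^i):=C_i\,p_{\mathbf X}(y)\,\mathfrak n\bigl(\alpha\beta+a,\beta,u(y)\bigr), \tag{6}$$

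where $C_i$ is the normalizing constant and

$$\alpha:=t_i+\frac{\kappa(t_i)}{n-i-1},\qquad\beta:=s_i^2\,(n-i-1).$$

For $m_i\notin\mathcal M$ the step is again taken to be $p_{\mathbf X}$.

In [3], the function $\kappa$ is $\mu_3/(2s^2)$ in Section 2.3.1 and $\mu_3/(2s^4)$ in Section 3.1. We allow any fixed continuous function $\kappa$ on $\Theta$, which covers both.

**Theorem 3.** *Let $J\subset\mathcal M$ be compact. There are constants $C$ and $r_0$ such that, for all $a\in J$ and $1\le k\le n-r_0$,*

$$H(p_{na},g_{na})\le H(p_{na},q_{na})+H(g_{na},q_{na})\le C\sqrt{\frac{k}{n(n-k)}}.$$

*Proof.* Choose $\eta>0$ so that the closed $\eta$-neighborhood $K$ of $J$ lies in $\mathcal M$. By Proposition 2, it is enough to verify (5) for $p_{na}$ and $g_{na}$, with $L$ depending only on $K$.

Fix a past with $b:=m_i\in K$, and put $r:=n-i-1\ge r_0$. We claim that each of the two steps is proportional to $\pi^bw$, for a weight $w\ge0$ satisfying

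$$|w(y)-1|\le C\,\frac{1+u(y)^2}{r}. \tag{7}$$

For $p_{na}$, the numerator in (3) is proportional to $\pi^bw$ with

$$w(y)=\frac{e^{t_iz}h_r(rb+z)}{h_r(rb)},\qquad z=b-u(y).$$

So (7) follows from Lemma 1. After increasing $r_0$, (7) also gives $\int\pi^bw>0$, so the denominator in (3) does not vanish.

For $g_{na}$, take $w=1$ if $i=0$. Otherwise $\alpha\beta=t_i\beta+\kappa(t_i)s_i^2$, and expanding the square in (6) shows that we may take

$$w(y)=\exp\left(-\frac{\bigl(u(y)-a-\kappa(t_i)s_i^2\bigr)^2}{2s_i^2\,r}\right).$$

Here (7) follows from $0\le1-e^{-x}\le x$ for $x\ge0$.

It remains to normalize. Let $f:=\pi^bw/\int\pi^bw$. Among the unit vectors of $L^2(\mathbb R)$, the one nearest to $\sqrt{\pi^bw}$ is $\sqrt f$. Since $\sqrt{\pi^b}$ is also a unit vector, and $|\sqrt w-1|\le|w-1|$, we obtain

$$H(f,\pi^b)\le2\bigl\|\sqrt{\pi^bw}-\sqrt{\pi^b}\bigr\|_2\le2\Bigl(\int(w-1)^2\pi^b\Bigr)^{1/2}\le\frac Cr.$$

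The last inequality uses (7) and the boundedness of $\int u^4\pi^b$ for $b\in K$. This is (5). ∎

### 2.4. Sampling under either density

**Corollary 4.** *Assume* (K) *and $\lim a_n\in\mathcal M$. Whether $Y_1^k$ is drawn from $p_{na}$ or from $g_{na}$,*

$$p_{na}(Y_1^k)=g_{na}(Y_1^k)\bigl(1+O_P((n-k)^{-1/2})\bigr).$$

*Moreover, $\int|p_{na}-g_{na}|=O((n-k)^{-1/2})$. In particular,* (1) *holds under both sampling laws.*

*Proof.* Write $p$ and $g$ for the two densities. For large $n$, Theorem 3 gives

$$\int_{\{p>0\}}\bigl(\sqrt{g/p}-1\bigr)^2\,p\le H^2(p,g)\le\frac{C}{n-k}.$$

By Markov's inequality, $\sqrt{g/p}=1+O_P((n-k)^{-1/2})$ under $p$. Since $n-k\to\infty$, the same holds for $g/p$ and for its inverse. Exchanging $p$ and $g$ gives the statement under $g$.

The Cauchy–Schwarz inequality gives $\int|p-g|\le2H(p,g)$. Finally, $\varepsilon_n\sqrt{n-k}\to\infty$ means that $(n-k)^{-1/2}=o(\varepsilon_n)$, which yields (1). ∎

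**Remark 5.** The factor $(\log n)^2$ in (1) is unnecessary, and so is the condition $\varepsilon_n(\log n)^2\to0$. That condition restricts (1) to $n-k\gg(\log n)^4$, whereas Corollary 4 allows $n-k$ to diverge arbitrarily slowly.

**Remark 6.** Corollary 4 holds with $q_{na}$ in place of $g_{na}$, by the same proof. The Gaussian factor in (6) may improve the approximation, but (1) does not depend on it.

## 3. Conditioning on large sets

Fix $a\in\mathcal M$ with $a>E\mathbf U$, so that $t:=m^{-1}(a)>0$. Let $A\subset[a,\infty)$ be a Borel set that is thick at $a$, in the sense that

$$M(x):=x\int_{A-a}e^{-xy}\,dy\longrightarrow1\qquad\text{as }x\to\infty.$$

The main example is $A=(a,\infty)$. Let $p_{nA}$ be the density of $\mathbf X_1^k$ given $\mathbf U_{1,n}\in nA$. For any positive sequence $c_n$, the approximation proposed in [3] is

$$g_{nA}:=\frac1{1-e^{-tnc_n}}\int_0^{nc_n}g_{na+z}\;te^{-tz}\,dz,$$

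where a subscript $na+z$ indicates that $a$ is replaced by $a+z/n$.

**Theorem 7.** *Under* (K), *$H(p_{nA},g_{nA})=O(\sqrt\Delta)$. Consequently, the conclusions of Corollary 4 hold for $p_{nA}$ and $g_{nA}$.*

*Proof.* Choose $\eta>0$ with $[a-2\eta,a+2\eta]\subset\mathcal M$. We first note that

$$H(\pi^b,\pi^{b'})\le C|b-b'|\qquad\text{for }|b-a|\le\eta,\ b'\in\mathbb R.$$

If $|b-b'|>\eta$, this follows from $H\le\sqrt2$. Otherwise, let $\theta=m^{-1}(b)$ and $\theta'=m^{-1}(b')$. Taylor's formula for $\log\phi$ gives

$$\int\sqrt{\pi^b\pi^{b'}}=\frac{\phi((\theta+\theta')/2)}{\sqrt{\phi(\theta)\phi(\theta')}}\ge e^{-C(\theta-\theta')^2},$$

and $m^{-1}$ is Lipschitz on $[a-2\eta,a+2\eta]$.

The steps of $q_{na+z}$ are $\pi^{m_i+z/(n-i)}$, with $m_i$ computed from $a$. So for $z\ge0$, Proposition 2 applies to $q_{na+z}$ with $L=Cz$. Combining it with Theorem 3 gives

$$H(p_{na+z},q_{na})+H(g_{na+z},q_{na})\le C(1+z)\sqrt\Delta \tag{8}$$

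for $0\le z\le n\eta$. The bound also holds for $z>n\eta$, because $n^2\Delta\ge1$ and $H\le\sqrt2$.

By concavity of the square root, $H^2(\cdot,q_{na})$ is convex. Hence any mixture of the $p_{na+z}$, or of the $g_{na+z}$, is within $O(\sqrt\Delta)$ of $q_{na}$, provided that $z$ has bounded second moment under the mixing law.

For $g_{nA}$, the mixing law is stochastically smaller than the exponential law of rate $t$. For $p_{nA}$, it is the conditional law of $\mathbf U_{1,n}-na$. By Lemma 1, its density is proportional to

$$\mathbf 1_A\Bigl(a+\frac zn\Bigr)\frac{h_n(na+z)}{h_n(na)}=\mathbf 1_A\Bigl(a+\frac zn\Bigr)\,e^{-tz}\Bigl(1+O\Bigl(\frac{1+z^2}{n}\Bigr)\Bigr).$$

This function has integral $M(nt)/t+O(1/n)\to1/t$, and its integral against $z^2$ is bounded. Both mixing laws therefore have bounded second moments, and the triangle inequality gives the first claim. The proof of Corollary 4 then applies unchanged. ∎

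**Remark 8.** Theorem 7 implies Theorem 18 of [3] and its corollary, without the conditions (C) and (V) imposed there.

## Appendix: Proof of Lemma 1

All constants below are uniform in $b\in K$. Put $t=m^{-1}(b)$, $s^2=s^2(t)$ and $\gamma(\xi):=e^{-s^2\xi^2/2}$. Let $\psi_b$ be the characteristic function of $u-b$ under $\pi^b$. For $r\ge\nu$, the sum of $r$ independent copies of this variable has the continuous density

$$f_r(z)=\phi(t)^{-r}e^{t(rb+z)}h_r(rb+z).$$

The ratio in the lemma is $f_r(z)/f_r(0)$.

*Step 1: small frequencies.* The first two moments of $u-b$ match those of $\mathfrak n(0,s^2,\cdot)$, and its third absolute moment is bounded. Hence $|\psi_b(\xi)-\gamma(\xi)|\le C|\xi|^3$.

It follows that there are $\delta\in(0,1]$ and $c>0$ such that $|\psi_b(\xi)|$ and $\gamma(\xi)$ are both at most $e^{-c\xi^2}$ for $|\xi|\le\delta$. On that interval,

$$|\psi_b^r-\gamma^r|\le Cr|\xi|^3e^{-c(r-1)\xi^2}.$$

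*Step 2: large frequencies.* Since $u$ has a density under $\pi^b$, we have $\sup_{|\xi|\ge\delta}|\psi_b(\xi)|<1$. By Scheffé's lemma, $b\mapsto\pi^b$ is continuous in $L^1$, so this supremum is continuous in $b$. It is therefore at most some $\omega<1$ on $K$.

Choose $\lambda\in(1,2]$ with $\lambda\,m^{-1}(K)\subset\Theta$. Then

$$\int f_\nu^\lambda\le\|h_\nu\|_\infty^{\lambda-1}\,\frac{\phi(\lambda t)^\nu}{\phi(t)^{\lambda\nu}}\le C.$$

The Hausdorff–Young inequality states that the Fourier transform is bounded from $L^\lambda$ to $L^{\lambda/(\lambda-1)}$. It gives $\int|\psi_b|^\ell\le C$ with $\ell:=\nu\lambda/(\lambda-1)$. For $r\ge\ell$ we obtain $\int_{|\xi|>\delta}|\psi_b|^r\le C\omega^{r-\ell}$. The corresponding integral of $\gamma^r$ also decays geometrically in $r$.

*Step 3: inversion.* Steps 1 and 2 give, for $r\ge\ell$,

$$\int\min(1,|\xi|)^j\,|\psi_b^r-\gamma^r|\,d\xi\le Cr^{-1-j/2},\qquad j=0,1.$$

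Let $D(z):=f_r(z)-\mathfrak n(0,rs^2,z)$. Fourier inversion and the bound $|e^{-\mathrm i\xi z}-1|\le(2+|z|)\min(1,|\xi|)$ yield

$$|D(0)|\le Cr^{-1},\qquad|D(z)-D(0)|\le C(1+|z|)\,r^{-3/2}.$$

The normal density equals $(2\pi rs^2)^{-1/2}$ at $0$, and its value at $z$ differs from this by at most $Cz^2r^{-3/2}$. Thus, for all $r$ larger than some $r_0$,

$$f_r(0)\ge C^{-1}r^{-1/2},\qquad|f_r(z)-f_r(0)|\le C(1+z^2)\,r^{-3/2}.$$

Dividing the second bound by the first proves the lemma. ∎
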